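\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,hmargin=2.6cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bz}{\mathbf z}
\newcommand{\bj}{\mathbf j}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Hole}{{\rm Hole}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}[1]{\par\noindent{\em Proof of Lemma~\ref{#1}}: }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Exact asymptotics of the hole probability for hyperbolic\\
Gaussian analytic functions of intensity less than one}
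\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gaussian Taylor series whose zeroes are invariant under the isometries of the unit disk and have intensity $0<L<1$. Buckley, Nishry, Peled and Sodin estimated, up to a factor of two, the logarithm of the probability that there are no zeroes in $\{|z|\le r\}$, as $r\uparrow1$. We find the asymptotics of the probability itself, with a relative error that is a positive power of $1-r$. As consequences, we obtain three explicit terms of its logarithm, and the limit law of the Taylor coefficients on the hole event.
\end{abstract}

\section{Introduction}

Let $(\zeta_n)$ be independent standard complex Gaussian random variables. The hyperbolic Gaussian analytic function (GAF) of intensity $L>0$ is
\[
F(z)=\sum_{n\ge0}\zeta_na_nz^n,\qquad a_n^2=\frac{L(L+1)\cdots(L+n-1)}{n!}\sim\frac{n^{L-1}}{\Gamma(L)} .
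\]
Its covariance is $(1-z\bar w)^{-L}$, and the law of its zero set is preserved by the automorphisms of the unit disk $\bD$, see \cite[Ch.~2]{HKPV}. We are interested in the event
\[
\Hole(r)=\{F\ne0\text{ on }r\bar\bD\}.
\]
Buckley, Nishry, Peled and Sodin \cite[Theorem~1]{BNPS} found that its probability behaves differently for $L<1$, $L=1$ and $L>1$. In the last two cases the main term of the logarithm is known. For $0<L<1$ they proved that
\begin{equation}\label{eq:BNPS}
\frac{1-L-o(1)}{2^{L+1}(1-r)^L}\log\frac1{1-r}\le-\log\bP[\Hole(r)]\le\frac{1-L+o(1)}{2^{L}(1-r)^L}\log\frac1{1-r},
\end{equation}
and left the gap open. In this work we determine $\bP[\Hole(r)]$ up to a factor $1+o(1)$ in the whole range $0<L<1$.

\subsection{The main results}

Throughout, $0<L<1$ is fixed, and
\[
\e=1-r^2,\qquad\sigma^2=\e^{-L},\qquad y_0=\log(L\e^{L-1}),\qquad x_0=\sigma^2y_0,\qquad b=y_0-1 .
\]
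We begin with the explicit part of the answer.

\begin{theorem}\label{thm1}
As $r\uparrow1$,
\[
-\log\bP[\Hole(r)]=\frac{1-L}{\e^L}\log\frac1\e+\frac{1+\log L}{\e^L}-\frac{c_L+o(1)}{\e^{L^2}\log^{3/2}(1/\e)},
\]
where
\[
c_L=\frac{3\sqrt{3(1+L)}}{4\sqrt\pi\,L^{L+3/2}(1-L)^3}.
\]
\end{theorem}

To state the full answer, let $N$ be the number of zeroes of $F$ in $r\bar\bD$, and let $\kappa_k(x)$ be its factorial cumulants given $|F(0)|^2=x$. They are defined by the identity of formal power series
\[
\log\bE\bigl[(1-s)^N\,\big|\,|F(0)|^2=x\bigr]=\sum_{k\ge1}\frac{(-s)^k}{k!}\kappa_k(x).
\]
For an integer $m$ with $(m+1)(1-L)>1$, put
\[
\Psi_m(x)=x-\sum_{k=1}^m\frac{(-1)^k}{k!}\kappa_k(x),\qquad
D_m(b)=\prod_{n\ge1}(1+ba_n^2)\exp\Bigl(\sum_{k=1}^m\frac{(-ba_n^2)^k}k\Bigr).
\]
Let $x_*$ be a point where $\Psi_m$ attains its minimum on $[x_0-\sigma^2,x_0+\sigma^2]$.

\begin{theorem}\label{thm2}
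There are $m_0$ and $c>0$, depending only on $L$, such that for every fixed $m\ge m_0$, as $r\uparrow1$,
\[
\bP[\Hole(r)]=\bigl(1+O(\e^c)\bigr)\,\frac{\sqrt{2\pi}\,\sigma}{D_m(b)}\,e^{-\Psi_m(x_*)} .
\]
\end{theorem}

The proof also describes the function on the hole event.

\begin{theorem}\label{thm3}
Let $m\ge m_0$. Then $x_*=x_0+O(\sigma^2\e^{L(1-L)/2})$. Conditioned on $\Hole(r)$, the random variables
\[
\frac{|F(0)|^2-x_*}{\sigma},\quad\sqrt b\,a_1\zeta_1,\quad\sqrt b\,a_2\zeta_2,\quad\ldots
\]
converge as $r\uparrow1$, in the sense of finite-dimensional distributions, to independent standard Gaussian random variables, the first real and the others complex.
\end{theorem}

\subsection{Previous work}

\subsubsection{Entire functions and the case $L\ge1$}
For Gaussian entire functions, the logarithm of the hole probability was studied by Sodin and Tsirelson \cite{ST} and by Nishry \cite{Nishry}. For $L>1$ it was shown in \cite{BNPS} that $-\log\bP[\Hole(r)]\sim\frac{(L-1)^2}{4(1-r)}\log^2\frac1{1-r}$. For $L=1$, Peres and Vir\'ag \cite{PV} proved that the zeroes are determinantal, and that $\bP[\Hole(r)]=\prod_{k\ge1}(1-r^{2k})$. In the same case, Fyodorov, Khoruzhenko and Prellberg \cite{FKP} computed the law of $N$ given $F(0)$, and found a Poisson limit for large $|F(0)|$. These computations rest on exact formulas that are special to $L=1$.

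\subsubsection{Entropic repulsion}
The case $L<1$ resembles the problem of keeping a strongly correlated real Gaussian field positive. There too, the low frequencies lift the field above the oscillations of the high ones; see Bolthausen, Deuschel and Zeitouni \cite{BDZ}, and Feldheim, Feldheim and Muirhead \cite{FFM}. Second order asymptotics for the planar free field were obtained by Fels, Louidor and Wu \cite{FLW}. In contrast with positivity, the hole event is neither monotone nor convex.

\subsection{Several comments on the theorems}

\subsubsection{}
Since $\e\sim2(1-r)$, Theorem~\ref{thm1} shows that the right-hand side of \eqref{eq:BNPS} is the true main term. The formula of Theorem~\ref{thm2} contains a bounded number of cumulants. Each of them is given by finite-dimensional Kac--Rice integrals, but we do not have closed forms for $k\ge2$. We do not optimize $m_0$, and we prove nothing new for $L\ge1$.

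\subsubsection{}
Splitting off a polynomial and conditioning on it is an idea used in \cite{BNPS}, with a different splitting. Contour integrals and divided differences were applied to correlation functions of zeroes by Nazarov and Sodin \cite{NS}. Section~\ref{sec:short} uses a cluster expansion, in the inductive form due to Dobrushin \cite{Dob}. Section~\ref{sec:flow} uses Polchinski's equation \cite{Pol}, which Brydges and Kennedy \cite{BK} applied to Mayer expansions. Its truncation at a finite order by means of a martingale follows Lacoin, Rhodes and Vargas \cite{LRV}.

\subsubsection*{Notation}
\begin{itemize}
\item $\La=\log(1/\e)$, $\ p=e^{-y_0}=\e^{1-L}/L$, $\ \beta=e^{-\sqrt\La}$. The number $\e$ is always sufficiently small.
\item $c,C$ are positive constants that may change from line to line. They depend on $L$ and on fixed integers, such as the orders of moments and derivatives. A small $c$ that appears as an exponent of $\e$ does not depend on these orders.
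\item $A\lesssim A'$ means $A\le\e^{-o(1)}A'$; thus $\La^C\beta^{-C}\lesssim1$. A quantity is $O(\e^\infty)$ if it is $O(\e^q)$ for every $q$.
\item $\mu$ is the normalized Lebesgue measure on the unit circle $\bT$, and $\|\cdot\|_q$ is the norm in $L^q(\mu)$.
\item $(n)_k=n(n-1)\cdots(n-k+1)$.
\end{itemize}

\section{Idea of the proof}

Given $|F(0)|^2=\sigma^2y$, the mean of $N$ is close to $\sigma^2e^{y_0-y}$. If the zeroes formed a Poisson process, the total cost of a hole would be $\sigma^2(y+e^{y_0-y})$. The minimum is attained at $y=y_0$ and gives the first two terms in Theorem~\ref{thm1}. The third term comes from nearly double zeroes. A boundary cell of size $\e$ contains one with probability about $p^{1+L}$, which is much larger than $p^2$.

To justify this, and to reach relative error $o(1)$, we write $F=H+X$, where $H$ is a polynomial of degree slightly less than $1/\e$ and $X$ has short range correlations. Section~\ref{sec:box} contains local estimates for the zeroes of $h+X$, with $h$ non-random. In Section~\ref{sec:loc} we show that, on the hole event, $H$ is close to a constant of modulus $\sqrt{x_0}$. In Section~\ref{sec:short} we integrate out $X$, and obtain the exponential of a smooth function of $H$. In Section~\ref{sec:flow} we integrate out the coefficients of $H$, one dyadic range at a time. At frequency $n$ the expansion parameter is roughly $ba_n^2$, so finitely many cumulants suffice as long as $n$ is a power of $1/\e$. For the lowest coefficients the expansion fails, but there the exponent is quadratic up to a negligible error. In Section~\ref{sec:end} these coefficients produce the factor $D_m(b)$.

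\section{Preliminaries}

\subsection{GAFs}
We use three standard facts.

\smallskip\noindent(G1) If a centered GAF has variance at most $s^2$ on a disk, then its maximum modulus on the concentric disk of half the radius exceeds $\la s$ with probability at most $Ce^{-c\la^2}$ \cite[Lemma~2.4.4]{HKPV}.

\smallskip\noindent(G2) The supremum $\Theta$ of a bounded, separable, centered real Gaussian family with variances at most $s^2$ satisfies $\bP[\Theta\ge\bE\Theta+\la]\le e^{-\la^2/2s^2}$ \cite[Theorem~2.1.1]{AT}.

\smallskip\noindent(G3) (Kac--Rice formula, \cite[Ch.~6]{AW}.) Let $f$ be a GAF, possibly with non-zero mean, such that $(f(z_i),f'(z_i))_{i\le k}$ has a density $p_\bz$ whenever the points $\bz=(z_1,\dots,z_k)$ are distinct. Then, for $\phi\ge0$,
\[
\bE\sum_{\bz}\phi(\bz,f'(\bz))=\iint\phi(\bz,\mathbf w)\,p_\bz(0,\mathbf w)\prod_i|w_i|^2\dd\mathbf w\dd\bz ,
\]
where the sum is over ordered $k$-tuples of distinct zeroes. For $\phi=1$, the integral in $\mathbf w$ is the correlation function $\rho_k(\bz)$.

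\medskip
Next, let $g$ be a Gaussian Taylor series, and let $s=s(\rho)$ be its standard deviation on $\rho\bT$. Integration in polar coordinates gives $\bE\log|t+g(\rho)|=\log s+\Phi(|t|^2/s^2)$, where $2y\Phi'(y)=1-e^{-y}$. By Jensen's formula, the mean number $n_\rho(h)$ of zeroes of $h+g$ in $\rho\bD$ is $\rho\frac{\rm d}{{\rm d}\rho}\int\bE\log|(h+g)(\rho w)|\dd\mu(w)$. Hence, for a constant $t$ and $n\ge1$,
\begin{align}
n_\rho(t)&=\frac{\rho s'}s\,e^{-|t|^2/s^2},\label{eq:mean}\\
\partial_w\bar\partial_w\,n_\rho(t+wz^n)\big|_{w=0}&=\frac{\rho^{2n}}{s^2}\,e^{-|t|^2/s^2}\Bigl[n+\Bigl(\frac{|t|^2}{s^2}-1\Bigr)\frac{\rho s'}s\Bigr].\label{eq:mean2}
\end{align}
Taking $g=F-F(0)$, we get
\begin{equation}\label{eq:k1}
\kappa_1(x)=\frac{Lr^2\sigma^2}{\e(\sigma^2-1)}\,e^{-x/(\sigma^2-1)},\qquad
\kappa_1(\sigma^2y)=\sigma^2e^{y_0-y}+O(\La)\quad\text{for }|y-y_0|\le1 .
\end{equation}

\subsection{Splitting the function $F$}
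Fix a sufficiently small $\gamma=\gamma(L)>0$, put $\ell=\e^{-\gamma}$, and let $d$ be the power of two in $[1/(\ell\e),2/(\ell\e))$. Fix a smooth non-decreasing function $\psi$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. We realize $F$ as a sum $H+X$ of independent GAFs,
\[
H(z)=\sum_{n\le d}\zeta_n'c_nz^n,\qquad X(z)=\sum_n\zeta_n''\,\psi(n/d)a_nz^n,\qquad c_n^2=\bigl(1-\psi(n/d)^2\bigr)a_n^2 .
\]
The sequence $(c_n)$ does not increase, and $\sum c_n^2\le Cd^L\le C\sigma^2\ell^{-L}$. For $n\le d/2$ we have $c_n=a_n$ and $\zeta_n'=\zeta_n$. We denote by $\cP$ the space of complex polynomials of degree at most $d$, regarded as a real vector space.

We use the coordinate $u$ given by $z=re^{-\e u}$. \emph{The annulus} is the set $\{0\le\Re u\le\La\}$. A \emph{box} $B$ is the part of the annulus where $\Im u$ lies in an interval of length $|B|\in[1,\ell^2]$. Let $B^+$ be the closed $\e/8$-neighbourhood of $B$ in the $z$-plane, and let $\|f\|_B=\max_{B^+}|f|$. Subtracting the covariance of $H$ from that of $F$, we get
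\begin{equation}\label{eq:cov}
\sigma^{-2}\,\bE\bigl[X(z)\overline{X(z')}\bigr]=(1+u+\bar u')^{-L}+O(\ell^{-L}),\qquad z,z'\in B^+ .
\end{equation}
By (G1) and the union bound, for $1\le A\le\La$,
\begin{equation}\label{eq:sup}
\bP\bigl[\|X\|_B>\la\sigma\bigr]+\bP\Bigl[\max_{B\cap\{\Re u\ge A\}}|X|>\la\sigma A^{-L/2}\Bigr]\le C\La\ell^2e^{-c\la^2}.
\end{equation}

For $h\in\cP$, let $N_B(h)$ be the number of zeroes of $h+X$ in $B$. Cover $B$ by $O(\La|B|)$ disks of radius $\e/32$ centered in $B$, and apply Jensen's formula in the concentric disks of radius $\e/8$. At the centers, $h+X$ is Gaussian with variance at least $1$, so $\log_-|h+X|$ has bounded moments there. Thus
\begin{equation}\label{eq:apriori}
\bE\bigl[N_B(h)^k\bigr]\lesssim|B|^k\qquad\text{if }\|h\|_B\le1/\e .
\end{equation}
Jensen's formula at the origin shows similarly that the number of zeroes of $h+X$ in $r\bar\bD$ has moments $O(\e^{-C})$ if $1\le|h(0)|\le\|h\|_\infty\le1/\e$. The same holds for $N$ given $|F(0)|^2=x\in[1,1/\e]$.

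\subsection{Blocks}

\begin{lemma}\label{lem:blocks}
There are a division of the annulus into $M=d\e^{o(1)}\le d$ congruent boxes $B_j$, $j\in\mathbb Z/M\mathbb Z$, a positive $\delta=O(\e^\infty)$, and copies $X_j$ of $X$, such that $(X,(X_j))$ is independent of $H$ and:

\noindent{\rm(a)} subfamilies of $(X_j)$ whose index sets are at distance at least $2$ are independent;

\noindent{\rm(b)} outside an event of probability $e^{-1/\e}$, we have $\max_{B_j}|X-X_j|<\delta$ for all $j$;

\noindent{\rm(c)} if $\|h\|_{B_j}\le1/\e$, then $\bP[\min_{\partial B_j}|h+X_j|\le\delta]=O(\e^\infty)$.
\end{lemma}

\begin{pf}{lem:blocks}
Write $X(z)=\int_\bT K(z\bar w)\dd W(w)$, where $W$ is complex white noise and $K(z)=\sum\psi(n/d)a_nz^n$. The $q$-th differences of the coefficients of $K$ are $O(n^{-q})$ and vanish for $n\le d/2$. Summation by parts gives $|K(z)|\le Cd\,(d|1-z|)^{-q}$ in $\bD$, for every $q\ge2$. So, if $d/M\ge\e^{-1/i}$ with a fixed $i$, then $K(z)=O(\e^\infty)$ for $|1-z|\ge1/M$. This remains true when $i$ tends to infinity sufficiently slowly, and we choose $M$ accordingly.

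Let $I_j$ be the radial projection of $B_j$ to $\bT$. To define $X_j$, keep $W$ on the arc concentric with $I_j$ and twice as long, and use a new independent noise elsewhere. This gives (a). On $B_j^+$, the standard deviation of $X-X_j$ is at most $\delta^2$ for some $\delta=O(\e^\infty)$, so (G1) gives (b).

For (c), by \eqref{eq:sup} we may assume that $|(h+X_j)'|\le16\e^{-2}$ on $B_j$. Then the event in question forces $|h+X_j|\le17\delta$ at a point of a fixed $\delta\e^2$-net of $\partial B_j$. This has probability $O(\delta^2/(\delta\e^2))=O(\e^\infty)$.
\end{pf}

We call the boxes $B_j$ \emph{blocks}. By Rouch\'e's theorem, outside the exceptional events in (b) and (c), the functions $h+X$ and $h+X_j$ have the same number of zeroes in $B_j$.

For $f\in\cP$, let $|f|_j^2$ be $d^2$ times the integral of $|f|^2$ over the $2/d$-neighbourhood of $B_j$. By subharmonicity, $|f|\le|f|_j$ on the $1/d$-neighbourhood of $B_j$, which contains $B_j^+$ and $I_j$. The $L^q$ means of $f$ on circles of radius at most $1+4/d$ do not exceed $C\|f\|_q$. Using subharmonicity once more, we get
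\begin{equation}\label{eq:semi}
|f|_j\le C\sqrt{d/M}\,\|f\|_\infty,\qquad\sum_j|f|_j^q\lesssim M\|f\|_q^q\quad(q=1,2).
\end{equation}

\section{Zeroes in a box}\label{sec:box}

\subsection{Dependence on the mean}

\begin{lemma}\label{lem:interp}
Let $z_1,\dots,z_k$ be distinct points of a box $B$, and let the functional $\la$ be a linear combination of values and first derivatives at these points. Then, for $f$ analytic on $B^+$,
\[
|\la f|\le\La^C\sigma^{-1}\|f\|_B\,\bigl(\bE|\la X|^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{pf}{lem:interp}
Let $P$ be the Blaschke product with double zeroes at the $z_i$, and let $\Gamma$ be the boundary of the union of the disks $\{|z-z_i|<\e/10\}$. For $z$ outside these disks put
\[
g(z)=\frac{P(z)}{2\pi{\rm i}}\int_\Gamma\frac{f(w)w^{-d}}{P(w)(z-w)}\dd w .
\]
Here $g/P$ is the sum of the principal parts of $fz^{-d}/P$. Hence $g=\sum g_nz^n$ is analytic on $\bar\bD$, and $\la f=\la(z^dg)$. The length of $\Gamma$ is $O(\e)$, and on it $|P|\ge\La^{-C}$ and $|w|^{-d}\le2$. On $\bT$ we have $|P'|\le C/\e$. Since $\|(z-w)^{-q}\|_2\le C\e^{1/2-q}$ for $w\in\Gamma$ and $q=1,2$, we get $\|g\|_2+\e\|g'\|_2\le\La^C\e^{1/2}\|f\|_B$. Therefore,
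\[
\sum_n\frac{|g_n|^2}{a_{n+d}^2}\le C\e^{L-1}\sum_n(1+\e n)^2|g_n|^2\le\La^C\sigma^{-2}\|f\|_B^2 .
\]
Since $\bE|\la X|^2\ge\sum_{n\ge0}a_{n+d}^2|\la(z^{n+d})|^2$, the Cauchy--Schwarz inequality finishes the proof.
\end{pf}

In particular, the vector $(X(z_i),X'(z_i))_{i\le k}$ is non-degenerate. Let $\rho_k(\bz;h)$ be the correlation functions of the zeroes of $h+X$. For a Borel set $A\subset B^k$ put $\cM_A(h)=\int_A\rho_k(\bz;h)\dd\bz$.

\begin{lemma}\label{lem:smooth}
Let $h,f,f_i\in\cP$ and $\|h\|_B<1/\e$. Then $\cM_A$ is smooth near $h$, and
\begin{gather}
\cM_A(h+f)=\bigl(1+O(\La^C\|f\|_B/\sigma)\bigr)\cM_A(h)+O(\e^\infty)\qquad\text{if }\|f\|_B\le\beta\sigma,\label{eq:shift}\\
\bigl|D^q\cM_A(h)[f_1,\dots,f_q]\bigr|\lesssim\bigl(\cM_A(h)+O(\e^\infty)\bigr)\prod_{i=1}^q\frac{\|f_i\|_B}\sigma.\label{eq:deriv}
\end{gather}
\end{lemma}

\begin{pf}{lem:smooth}
The inverse covariance matrix of $(X(z_i),X'(z_i))_{i\le k}$ defines a Hermitian form $\langle f,g\rangle_\bz$ in the values and derivatives of $f$ and $g$ at $\bz$. By Lemma~\ref{lem:interp} and duality, $|\langle f,g\rangle_\bz|\le\La^C\sigma^{-2}\|f\|_B\|g\|_B$, uniformly in $\bz$. Taking the ratio of two Gaussian densities in (G3), we get
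\[
\cM_A(h+f)=\bE\sum_{\bz\in A}\exp\bigl(2\Re\langle X,f\rangle_\bz-\langle f,f\rangle_\bz\bigr),
\]
where the sum is over tuples of zeroes of $h+X$. By \eqref{eq:sup} and \eqref{eq:apriori}, we may differentiate in $f$ under the expectation. On the event $\{\|X\|_B\le\La\sigma\}$, both estimates hold term by term. The complement has probability $O(\e^\infty)$, and by the Cauchy--Schwarz inequality it gives the terms $O(\e^\infty)$.
\end{pf}

\subsection{The cost of two and three zeroes}

Let $\Xi$ be the GAF in $\{\Re u>-\frac12\}$ with covariance
\[
(1+u+\bar u')^{-L}=\frac1{\Gamma(L)}\int_0^\infty s^{L-1}e^{-s(1+u+\bar u')}\dd s .
\]
Let $Q_k(u_1,\dots,u_k)$ be the sum of all entries of the inverse covariance matrix of $(\Xi(u_i))_{i\le k}$. It does not decrease when a point is added, and it is invariant under vertical translations. It is also the first diagonal entry of the inverse covariance matrix of the divided differences $\Xi[u_1],\dots,\Xi[u_1,\dots,u_k]$. By the integral formula, these are non-degenerate even if some points coincide. So $Q_k$ extends to a real-analytic function. We write $\xi_i=\Re u_i$ and $\eta=\Im(u_2-u_1)$.

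\begin{lemma}\label{lem:Q}
Let $\xi_i\ge0$. Then $Q_2\ge1+L$, and $Q_2\to1+L$ only if $(\xi_1,\xi_2,\eta)\to0$. In this limit,
\begin{equation}\label{eq:Q}
Q_2=1+L+(1+o(1))\Bigl[L(1+L)(\xi_1+\xi_2)+\frac{L(1-L^2)}{12}\eta^2\Bigr].
\end{equation}
Moreover, $\inf Q_3>1+L$.
\end{lemma}

\begin{pf}{lem:Q}
Assume $\xi_1\le\xi_2$, and put $v=(1+u_2+\bar u_1)/(1+2\xi_1)$ and $w=1-1/v$. Then $\Re v\ge1$, that is, $\Re w\ge|w|^2$. Inverting the $2\times2$ matrix, we find
\[
Q_2=(1+2\xi_1)^L(1+R),\qquad R=\frac{|f(w)|^2}{f(|w|^2)},\qquad f(w)=(1-w)^{-L}-1,
\]
with $R=L$ at $w=0$. We claim that $R>L$ for $w\ne0$. If $\Im w>0$, then
\[
\frac{f(w)}{wf'(w)}=\int_0^1\bigl(1+s(v-1)\bigr)^{-L-1}\dd s
\]
has negative imaginary part. Hence, for fixed $|w|$, the modulus $|f(w)|$ decreases as $|\arg w|$ grows, and it suffices to consider $\Re v=1$. Write $v=e^{a+{\rm i}\phi}$, where $a>0$ and $\cos\phi=e^{-a}$. Then
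\begin{equation}\label{eq:R}
R=\frac{\cosh La-\cos L\phi}{\sinh La}.
\end{equation}
By concavity of the sine, $1-\cos L\phi\ge L^2(1-\cos\phi)$. Thus
\[
(R-L)\sinh La\ge\cosh La-1+L^2(1-e^{-a})-L\sinh La .
\]
The right-hand side and its derivative vanish at $a=0$, and its second derivative is at least $L^2(e^{-La}-e^{-a})>0$. This proves the claim.

We also have $Q_2\ge(1+2\xi_2)^L$. If $\xi_2$ is bounded and $|\eta|\to\infty$, the correlation tends to zero, and $\liminf Q_2\ge2$. The first assertion now follows by compactness. By symmetry, the linear terms in \eqref{eq:Q} are determined by $Q_2(u,u)=(1+L)(1+2\xi)^L$. For $\xi_1=\xi_2=0$ we have $v=1+{\rm i}\eta$, and \eqref{eq:R} gives $R=L+\frac1{12}L(1-L^2)\eta^2+O(\eta^4)$. The remaining Taylor terms are $o(\xi_1+\xi_2+\eta^2)$.

If $Q_3\to1+L$ along a sequence, then after a translation all three points tend to $0$, so $Q_3(0,0,0)=Q_2(0,0)$. The Taylor coefficients $\Xi_i$ of $\Xi$ at $0$ have covariances $(-1)^{i+j}\Gamma(L+i+j)/(\Gamma(L)\,i!\,j!)$. Hence
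\begin{equation}\label{eq:reg}
\det\operatorname{Cov}(\Xi_0,\Xi_1)=L,\qquad\bE[\Xi_2\mid\Xi_0=-1,\ \Xi_1=0]=\tfrac12L(1+L).
\end{equation}
The difference $Q_3(0,0,0)-Q_2(0,0)$ is the square of this conditional mean divided by the conditional variance. It is positive, a contradiction.
\end{pf}

Fix $\al_0=\al_0(L)>0$ such that $Q_3\ge1+L+\al_0$, and $Q_2\ge1+L+\al_0$ when $|u_1-u_2|\ge1$.

\subsection{Estimating the factorial moments}

\begin{lemma}\label{lem:moments}
Let $t$ be a constant with $y=|t|^2/\sigma^2\le2\La$, and let $N_B=N_B(t)$. Then
\begin{align}
\bE N_B&=\frac{L|B|}{2\pi}e^{-y}\bigl(1+O(\La\ell^{-L}+\La^{-1}e^{-y})\bigr),\label{eq:m1}\\
\bE(N_B)_2&\lesssim|B|e^{-(1+L)y}+|B|^2e^{-(1+L+\al_0)y},\label{eq:m2}\\
\bE(N_B)_3&\lesssim|B|^3e^{-(1+L+\al_0)y}.\label{eq:m3}
\end{align}
The last term in \eqref{eq:m2} bounds the contribution of the pairs with $|u_1-u_2|\ge1$. If $|y-y_0|\le1$, then the mean number of ordered pairs of zeroes of $t+X$ in the annulus with $|u_1-u_2|<1$ is
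\begin{equation}\label{eq:pairs}
(2c_L+o(1))\,\e^{-L^2}\La^{-3/2}e^{(1+L)(y_0-y)} .
\end{equation}
\end{lemma}

\begin{pf}{lem:moments}
For \eqref{eq:m1}, use rotation invariance and \eqref{eq:mean}. On the outer circle of the annulus, $s^2=\sigma^2$ and $\rho s'/s=L/\e$ up to factors $1+O(\ell^{-L})$. On the inner circle, $s^2\le\sigma^2/2$ and $\rho s'/s\le C/(\La\e)$.

Apply Lemma~\ref{lem:interp}, in each variable, to the error term in \eqref{eq:cov}. For every functional $\la$ as in that lemma, we get
\begin{equation}\label{eq:compare}
\sigma^2\,\bE|\la\Xi|^2=(1+O(\e^c))\,\bE|\la X|^2 .
\end{equation}
Let $\Sigma$ be the covariance matrix of $(X(z_i))_{i\le k}$, and let $S$ be the sum of the entries of $|t|^2\Sigma^{-1}$. Lemma~\ref{lem:interp} with $f=t$ gives $S\le\La^C$, and then \eqref{eq:compare} gives $S=yQ_k+o(1)$. By (G3),
\[
\rho_k(\bz;t)=\frac{e^{-S}}{\pi^k\det\Sigma}\,\bE\Bigl[\prod_i|X'(z_i)|^2\,\Big|\,X(z_1)=\dots=X(z_k)=-t\Bigr].
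\]
Put $\Pi=\prod_{i<j}\min(1,|z_i-z_j|/\e)^2$. The determinant is the product of the variances of $X(z_i)$ given $(X(z_j))_{j<i}$. Bounding each of them by Lemma~\ref{lem:interp}, with $f$ the Blaschke product with zeroes $(z_j)_{j<i}$, we get $\det\Sigma\ge\La^{-C}\sigma^{2k}\Pi$. The conditioned function has mean $O(\sigma\sqrt S)$ and variance $O(\sigma^2)$. By (G1) and the Schwarz lemma in the disks $\{|z-z_i|\le\e/8\}$, the conditional expectation is at most $\La^C(\sigma/\e)^{2k}\Pi^2$. Therefore,
\begin{equation}\label{eq:rho}
\rho_k(\bz;t)\le\La^C\e^{-2k}e^{-yQ_k},
\end{equation}
and Lemma~\ref{lem:Q} yields \eqref{eq:m2} and \eqref{eq:m3}.

We turn to \eqref{eq:pairs}. By \eqref{eq:rho} and Lemma~\ref{lem:Q}, it suffices to count the pairs with $(\xi_1,\xi_2,\eta)$ in a small neighbourhood of $0$. By \eqref{eq:compare}, the Gaussian density in (G3) lies, up to factors $1+o(1)$, between the densities for $t+(1\pm\e^c)\sigma\Xi$. So we may count the zeroes of $\sqrt y+\Xi$, at the price of changing $y$ by $o(1)$. Passing to divided differences in (G3), we write their two-point function as
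\[
\frac{|u_1-u_2|^2\,e^{-yQ_2}}{\pi^2\det\operatorname{Cov}(\Xi[u_1],\Xi[u_1,u_2])}\;
\bE\Bigl[\,\bigl|\Xi[u_1,u_1,u_2]\,\Xi[u_1,u_2,u_2]\bigr|^2\,\Big|\,\Xi[u_1]=-\sqrt y,\ \Xi[u_1,u_2]=0\Bigr].
\]
The expectation is a quadratic polynomial in $y$ with continuous coefficients. By \eqref{eq:reg}, its leading coefficient at the origin is $(L(1+L)/2)^4$. The variable $\Im u_1$ runs over an interval of length $2\pi/\e$. By \eqref{eq:Q} and Laplace's method, the mean number of pairs is asymptotic to
\[
\frac{2\pi}\e\cdot\frac{L^4(1+L)^4y^2}{16\pi^2L}\cdot\frac{e^{-(1+L)y}}{(L(1+L)y)^2}\cdot\frac{\sqrt\pi}2\Bigl(\frac{12}{L(1-L^2)y}\Bigr)^{3/2}.
\]
Since $y\sim(1-L)\La$ and $\e^{-1}p^{1+L}=L^{-1-L}\e^{-L^2}$, this is \eqref{eq:pairs}.
\end{pf}

\begin{lemma}\label{lem:few}
For every $q$ there is $m(q)$ with the following property. If $t>0$, $|t^2-x_0|\le\sigma^2$ and $\|h-t\|_B\le\sigma$, then $\bP[N_B(h)>m(q)]\le\e^q$. Moreover, each moment of $N_B(h)$ is $O(1)$.
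\end{lemma}

\begin{pf}{lem:few}
Cut $B$ into boxes of width between $1$ and $2$. Call such a piece \emph{high} if $|X|\ge t/4$ somewhere on it. Only high pieces contain zeroes. For a fixed $n$ not exceeding the number of pieces, let $\Theta$ be the supremum of $\frac1n\Re\sum_{i\le n}\omega_iX(z_i)$ over $\omega_i\in\bT$ and points $z_i$ in distinct pieces. By \eqref{eq:cov}, these variables have variances at most $C\sigma^2(n^{-L}+\ell^{-L})$. By \eqref{eq:sup}, $\bE\Theta\le C\sigma\sqrt{\gamma\La}\le t/8$, as $\gamma$ is small. Both constants depend only on $L$. By (G2), the probability of having $n$ high pieces is at most $e^{-cn^L\La}$, with $c$ independent of $n$. Choose $n$ so that this is at most $\e^{q+1}$.

By \eqref{eq:sup}, there is a constant $A=A(q)$ such that, outside an event of probability $\e^{q+1}$, we have $\|X\|_B\le At$, and $|X|\le t/4$ on $B\cap\{\Re u\ge A\}$. The zeroes in a high piece then lie in a rectangle of bounded size in the $u$-plane. The function $|h+X|/t$ is at most $A+2$ on the $\frac1{10}$-neighbourhood of this rectangle, and at least $\frac12$ on one of its sides. By the theorems of Montel and Hurwitz, the number of these zeroes is bounded in terms of $A$. This proves the first assertion. The second follows from the first with a large $q$, from \eqref{eq:apriori}, and from the Cauchy--Schwarz inequality.
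\end{pf}

\section{Controlling $H$ on the hole event}\label{sec:loc}

Put $G=H-H(0)$, and recall that $H(0)=\zeta_0$.

\begin{lemma}\label{lem:loc}
For every sufficiently small $\al>0$, the event
\[
\Omega=\bigl\{\,\bigl||\zeta_0|^2-x_0\bigr|\le\sigma^2\e^\al,\ \|G\|_2\le\sigma\e^\al\bigr\}
\]
satisfies $\bP[\Hole(r)\setminus\Omega]\le\exp(-x_0-\sigma^2-c\sigma^2\e^{2\al})$.
\end{lemma}

\begin{pf}{lem:loc}
We have $\|H'\|_2^2\le Cd^{1+L}\sum_{n\le d}|\zeta_n'|^2$. Discarding events of total probability $e^{-cd}+e^{-\sigma^2\La^2}$, we assume that $\|H'\|_2^2\le Cd^{2+L}$ and $|\zeta_0|\le\sigma\La$. We condition on $H$.

Let $R=\lceil\ell^{L/8}\rceil$. Form $\lfloor M/(R+1)\rfloor$ boxes, each made of $R$ consecutive blocks, no two of them adjacent. The oscillation of $H$ on the $1/d$-neighbourhood of such a box is $\lesssim d^{-1}\sum_j|H'|_j$, where the sum is over its blocks. By \eqref{eq:semi}, the mean square of these oscillations is $\lesssim R^2d^L\le C\sigma^2\ell^{-3L/4}$. So, for all but a fraction $O(\e^c)$ of the boxes, the oscillation is at most $\sigma\ell^{-L/4}$.

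Let $B$ be one of the latter boxes, and let $I$ be its projection to $\bT$. Let $t$ be a value of $H$ on $I$ of least modulus, and put $y=|t|^2/\sigma^2$. We claim that
\begin{equation}\label{eq:onebox}
\bP[N_B(H)>0\mid H]\ge\sigma^2\mu(I)\bigl(\varphi(y)-\e^c\bigr),\qquad\varphi(y)=\min(e^{y_0-y},\La^2).
\end{equation}
For $y>2\La$ the right-hand side is negative. Otherwise, \eqref{eq:shift} allows us to replace $H$ by $t$ in the factorial moments, up to a factor $1+O(\e^c)$ and an error $O(\e^\infty)$. The main term in \eqref{eq:m1} equals $\sigma^2\mu(I)e^{y_0-y}$. If $y\ge y_0/3$, we use $\bP[N_B>0]\ge\bE N_B-\bE(N_B)_2$. By \eqref{eq:m2}, the ratio of the second term to the first is $\lesssim\ell^2p^{L/3}\le\e^c$. If $y<y_0/3$, then by \eqref{eq:apriori},
\[
\bP[N_B>0]\ge(\bE N_B)^2/\bE N_B^2\gtrsim p^{2/3},
\]
whereas $\sigma^2\mu(I)\La^2\lesssim\ell^2p$. This proves \eqref{eq:onebox}.

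Consider the event that, for some block $B_j\subset B$, the function $h+X_j$ with $h=H$ has a zero in $B_j$ and has modulus greater than $\delta$ on $\partial B_j$. By Lemma~\ref{lem:blocks}, these events are independent for different boxes, and they also satisfy \eqref{eq:onebox}. Outside an event of probability $e^{-1/\e}$, each of them excludes a hole. Since $\varphi$ is non-increasing and $\varphi\le\La^2$,
\[
\bP[\Hole(r)\mid H]\le\exp\Bigl(-\sigma^2\int_\bT\varphi(|H|^2/\sigma^2)\dd\mu+\sigma^2\e^c\Bigr).
\]

For $|\theta|\le1$ and $y\ge0$ we have $\varphi(y)\ge e^\theta(1-\theta+y_0-y)$. Put $\bar y=\|H\|_2^2/\sigma^2$, and take for $\theta$ the point of $[-1,1]$ nearest to $y_0-\bar y$. This gives
\[
\int_\bT\varphi(|H|^2/\sigma^2)\dd\mu\ge1+y_0-\bar y+\tfrac13\min\bigl(1,|\bar y-y_0|^2\bigr).
\]
Outside $\Omega$, either $\|G\|_2>\sigma\e^\al$ or $|\bar y-y_0|\ge\e^\al/2$. In both cases, if $\al$ is small,
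\[
\bP[\Hole(r)\mid H]\le\exp\bigl(|\zeta_0|^2+L^{-1/2}\|G\|_2^2-x_0-\sigma^2-c\sigma^2\e^{2\al}\bigr).
\]
It remains to take the expectation. We have $\bE[e^{|\zeta_0|^2};|\zeta_0|\le\sigma\La]=\sigma^2\La^2$. Since $c_n^2\le L$ for $n\ge1$,
\[
\bE\exp(L^{-1/2}\|G\|_2^2)=\prod_{n\ge1}(1-L^{-1/2}c_n^2)^{-1}\le\exp(C\sigma^2\ell^{-L}).
\]
Both factors are absorbed if $2\al<\gamma L$.
\end{pf}

We fix such an $\al$, with $2\al<\gamma L<L(1-L)$, and let $n_1$ be the power of two in $[\e^{-\al/4},2\e^{-\al/4})$.

\section{Integrating out the short range part}\label{sec:short}

In this section and the next, $t>0$ satisfies $|t^2-x_0|\le\sigma^2$. All estimates are uniform in $t$.

\subsection{The effective potential}
For $h\in\cP$ put
\[
\chi_j(h)=1-\psi\bigl(|h-t|_j^2/(\beta\sigma)^2\bigr).
\]
On the support of $\chi_j$ we have $\|h-t\|_{B_j}\le\beta\sigma$. Call $h$ \emph{tame} if $\|h-t\|_\infty\le\beta^2\sigma M/d$. By \eqref{eq:semi}, $\chi_j(h)=1$ for tame $h$. Note that $\|h-t\|_\infty\le\sigma\e^c$ implies tameness.

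Let $N_j=N_{B_j}(h)$. For $\bj=(j_1,\dots,j_k)$ let $\cM(\bj)=\cM_A(h)$, where $A=B_{j_1}\times\dots\times B_{j_k}$. These are the joint factorial moments of the $N_j$. The joint factorial cumulants are the sums over the partitions $\pi$ of $\{1,\dots,k\}$,
\[
\kappa(\bj)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}\cM\bigl((j_i)_{i\in S}\bigr).
\]
The coefficient of $s^k$ in the formal series $\log\bE\prod_j(1-s\chi_j)^{N_j}$ is
\begin{equation}\label{eq:coef}
\frac{(-1)^k}{k!}\sum_\bj\chi_{j_1}\cdots\chi_{j_k}\,\kappa(\bj).
\end{equation}
Call $\bj$ \emph{connected} if its entries form an arc in $\mathbb Z/M\mathbb Z$. There are $O(M)$ connected tuples of length $k$. Let $\widetilde V_k(h)$ be the sum \eqref{eq:coef} restricted to them, and let $V_k(h)$ be the average of $\widetilde V_k$ over the rotations $h(\omega z)$, $\omega\in\bT$.

For a smooth function $V\colon\cP\to\mathbb R$, we write $V\prec A$ if, uniformly on $\cP$, we have $|V|\lesssim A$ and, for each $q\ge1$,
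\[
\bigl|D^qV[f_1,\dots,f_q]\bigr|\lesssim A\,\sigma^{-q}\,\|f_1\|_1\|f_2\|_\infty\cdots\|f_q\|_\infty .
\]
We put $m_1=m(10)$, in the notation of Lemma~\ref{lem:few}.

\begin{lemma}\label{lem:V}
We have $V_1\prec\sigma^2$, $V_2\prec\e^{-L^2}$, and $V_k\prec\e^{c-L^2}$ for $k\ge3$. There is $k_0=k_0(L)$ such that $V_k\prec\e^3$ for $k\ge k_0$. Finally, $2V_2(t)$ is given by \eqref{eq:pairs} with $y=t^2/\sigma^2$.
\end{lemma}

\begin{pf}{lem:V}
The blocks of a connected tuple form a box $B$ with $|B|\lesssim\ell$. On the support of $\chi_{j_1}\cdots\chi_{j_k}$ we have $\|h-t\|_B\le\beta\sigma$. There, by Lemma~\ref{lem:few}, $\bE(N_B)_i\le C\,\bE(N_B)_3+C\e^5$ for $i\ge3$, and $\bE(N_B)_i\le C\e^5$ for $i>m_1$. By \eqref{eq:shift} and Lemma~\ref{lem:moments}, since $\gamma$ is small, the factorial moments of order $1$, of order $2$, and of higher order are, respectively,
\[
\lesssim\ell p,\qquad\lesssim\ell p^{1+L},\qquad\lesssim\e^c\ell p^{1+L}.
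\]
A product of two or more of them is $\lesssim\ell^2p^2\le\e^c\ell p^{1+L}$. A partition of $\{1,\dots,k\}$ has either a part larger than $m_1$, or at least $k/m_1$ parts. So for $k\ge10m_1/(1-L)$ every product in $\kappa(\bj)$ is $O(\e^5)$.

By \eqref{eq:deriv} and the definition of $\chi_j$, differentiating a term of $\widetilde V_k$ in the directions $f_1,\dots,f_q$ multiplies these bounds by $\lesssim\prod_i\max_{j\in\bj}|f_i|_j/\sigma$. By \eqref{eq:semi}, the sum of this factor over the connected tuples is $\lesssim M\sigma^{-q}\|f_1\|_1\prod_{i\ge2}\|f_i\|_\infty$. Since $M\ell p\le C\sigma^2$ and $M\ell p^{1+L}\le C\e^{-L^2}$, the stated bounds follow.

In $2V_2(t)$, the products of first moments and the pairs with $|u_1-u_2|\ge1$ contribute $O(\e^{c-L^2})$. What remains is \eqref{eq:pairs}.
\end{pf}

\subsection{The cluster expansion}

\begin{lemma}\label{lem:cluster}
Let $m$ be fixed and sufficiently large, and put $V=V_1+\dots+V_m$. Uniformly in $h\in\cP$,
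\[
\bP[h+X\ne0\text{ on }r\bar\bD]\le(1+O(\e))\,e^{V(h)},
\]
with equality for tame $h$. For tame $h$ and every $k$, the $k$-th factorial cumulant of the number of zeroes of $h+X$ in $r\bar\bD$ is $(-1)^kk!\,V_k(h)+O(\e^\infty)$.
\end{lemma}

\begin{pf}{lem:cluster}
The probability, the cumulants and tameness do not change when $h$ is rotated. So it suffices to prove the lemma for $\widetilde V_k$.

If $\chi_j(h)=0$, put $N_j^\pm=0$. Otherwise, let $N_j'$ be the number of zeroes of $h+X_j$ in $B_j$. Let $E_j$ be the event that $N_j'>m_1$, or $\min_{\partial B_j}|h+X_j|\le\delta$, or $|X_j|\ge t/2$ somewhere on the side $\{\Re u=\La\}$ of $B_j$. By Lemmas~\ref{lem:blocks} and~\ref{lem:few} and by \eqref{eq:sup}, $\bP[E_j]\le2\e^{10}$. Put $N_j^\pm=N_j'$ outside $E_j$, and $N_j^-=0$, $N_j^+=1$ on $E_j$. Define
\[
Z^\pm(s)=\bE\prod_j(1-s\chi_j)^{N_j^\pm}.
\]
Outside the exceptional event of Lemma~\ref{lem:blocks}(b), a hole forces $N_j^-=0$ for all $j$. Conversely, if $h$ is tame and $N_j^+=0$ for all $j$, then $h+X$ has no zeroes in the annulus. It has none inside either, since $|h+X-t|<t$ on the inner circle. Hence the probability in question is at most $Z^-(1)+e^{-1/\e}$, and for tame $h$ it is at least $Z^+(1)-e^{-1/\e}$.

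Let $s$ be complex, $|s|\le s_0=\e^{-(1-L)/(12m_1)}$, and put $\Upsilon_j=(1-s\chi_j)^{N_j^\pm}-1$. Then $|\Upsilon_j|\le C\e^{-(1-L)/12}$ and $\bP[\Upsilon_j\ne0]\le\e^{(1-L)/2}$. An arc $\Gamma$ contains at least $|\Gamma|/3$ pairwise non-adjacent indices. Hence $w(\Gamma)=\bE\prod_{j\in\Gamma}\Upsilon_j$ satisfies $|w(\Gamma)|\le20^{-|\Gamma|}$. For a set $S$ of indices, put $Z_S=\bE\prod_{j\in S}(1+\Upsilon_j)$. For $j\in S$, expanding the product and using Lemma~\ref{lem:blocks}(a), we get
\[
Z_S=Z_{S\setminus\{j\}}+\sum_{j\in\Gamma\subset S}w(\Gamma)\,Z_{S\setminus\bar\Gamma},
\]
where $\bar\Gamma$ is the arc $\Gamma$ together with its neighbours. By induction on $|S|$, we find that $Z_S\ne0$ and
\[
\bigl|Z_S/Z_{S\setminus\{j\}}-1\bigr|\le\sum_{n\ge1}n\,20^{-n}\,2^{n+1}<\tfrac12 .
\]
So $\log Z^\pm$ is analytic and bounded by $M$ in $\{|s|\le s_0\}$. By Cauchy's inequalities, for large $m$ it differs at $s=1$ from its Taylor polynomial of degree $m$ by $O(\e)$.

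The Taylor coefficients are given by \eqref{eq:coef}, with $N_j^\pm$ in place of $N_j$. By independence, only connected tuples contribute. If $\chi_j\ne0$, then $\bP[N_j^\pm\ne N_j]\le3\e^{10}$, and the moments of $N_j$ are bounded. So these coefficients are $\widetilde V_k(h)+O(M\e^5)$. The terms $e^{-1/\e}$ are negligible, because $|\widetilde V_k|\lesssim\sigma^2$. This proves the first assertion.

For tame $h$, outside an event of probability $O(\e^\infty)$, the number of zeroes in $r\bar\bD$ is $\sum N_j$, and $N_j=N_j'$ for all $j$. All the moments involved are $O(\e^{-C})$, and the cumulants of $(N_j')$ vanish on disconnected tuples. This proves the second assertion.
\end{pf}

\section{Integrating out the middle frequencies}\label{sec:flow}

\subsection{The flow}
Put $T=1+\log_2d$. For $\tau\in[i,i+1)$, $0\le i<T$, let $\nu=\nu(\tau)=2^{-i}d$ and $J=J(\tau)=\{n\colon\nu/2<n\le\nu\}$. Let $(Y_\tau)_{0\le\tau\le T}$ be a random polynomial that starts at $0$ and has independent coefficients. Its $n$-th coefficient moves as a complex Brownian motion, with variance $c_n^2$ per unit time, while $n\in J(\tau)$, and stays fixed otherwise. Then $Y_T$ has the law of $G$. At the time $\tau_1=\log_2(d/n_1)$, it has the law of the part of $H$ with frequencies above $n_1$. By (G1), for each $\tau$,
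\begin{equation}\label{eq:Y}
\bP\bigl[\|Y_\tau\|_\infty>\La\sigma\ell^{-L/2}\bigr]=O(\e^\infty).
\end{equation}

Define functions $U_k(\tau,h)$ by the formal identity
\[
\sum_{k\ge1}s^kU_k(\tau,h)=\log\bE\exp\sum_{k\ge1}s^kV_k(h+Y_\tau).
\]
Let $\partial_n,\bar\partial_n$ be the Wirtinger derivatives in the $n$-th coefficient of $h$, and put
\[
\Delta=\sum_{n\in J}c_n^2\partial_n\bar\partial_n,\qquad\{V,W\}=\Re\sum_{n\in J}c_n^2\,\partial_nV\,\bar\partial_nW .
\]
The expectation above solves the heat equation with generator $\Delta$. Taking the logarithm, we get
\begin{equation}\label{eq:flow}
\partial_\tau U_k=\Delta U_k+\sum_{i+j=k}\{U_i,U_j\},\qquad U_k(0,\cdot)=V_k .
\end{equation}

\begin{lemma}\label{lem:U}
Uniformly in $\tau$, we have $U_1\prec\sigma^2$, and $U_k\prec\e^{-L^2}+\sigma^2\nu^{L-1}$ for $k\ge2$. There is $\al_1>0$, independent of $k$, such that for $\tau\le\tau_1$ and $i+j=k$,
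\begin{equation}\label{eq:decay}
U_k\prec\sigma^2\e^{\min(\al_1(k-1),3)},\qquad\{U_i,U_j\}\prec\sigma^2\e^{\min(\al_1(k-1),3)} .
\end{equation}
\end{lemma}

\begin{pf}{lem:U}
For a real linear functional $\la$ on $\cP$, let $\cC\la=\sum_{n\in J}c_n^2(\bar\partial_n\la)z^n$. Then $\{V,W\}=\frac12DV[\cC\,DW]$. For $w,\omega\in\bT$ we have
\[
\Re\bigl(\bar\omega\,\cC\la(w)\bigr)=\tfrac12\la\Bigl(\omega\sum_{n\in J}c_n^2\bar w^nz^n\Bigr).
\]
Since $(c_n)$ is monotone, summation by parts and the $L^1$ bound for the Dirichlet kernel give $\|\sum_{n\in J}c_n^2z^n\|_1\le C\La\nu^{L-1}$. Hence
\begin{equation}\label{eq:C}
\|\cC\la\|_\infty\le C\La\,\nu^{L-1}\sup_{\|f\|_1\le1}|\la f| .
\end{equation}
We claim that
\begin{equation}\label{eq:bracket}
V\prec A,\quad W\prec A'\qquad\Longrightarrow\qquad\{V,W\}\prec\nu^{L-1}AA'/\sigma^2 .
\end{equation}
Expand $D^q\{V,W\}[f_1,\dots,f_q]$ by the Leibniz rule. The bracket is symmetric, so it suffices to consider a term in which $f_1$ falls on $V$. It has the form $\frac12D^{i}V[f_1,\dots,\cC\la]$, where $\la=D^{j}W[\,\cdot\,,\dots]$ and $i+j=q+2$. For $W$ we use the $L^1$ norm in the free argument, and apply \eqref{eq:C}. For $V$ we use the $L^1$ norm in $f_1$. This gives \eqref{eq:bracket}; when $q=0$ we use $\|\cC\la\|_1\le\|\cC\la\|_\infty$.

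By \eqref{eq:flow} and Duhamel's formula,
\[
U_k(\tau,h)=\bE V_k(h+Y_\tau)+\int_0^\tau\sum_{i+j=k}\bE\{U_i,U_j\}(\tau',h+Y_\tau-Y_{\tau'})\dd\tau' .
\]
Averaging over translations preserves the relation $\prec$, the function $\nu(\tau)$ does not increase, and $T\le C\La$. So all the bounds follow by induction on $k$ from Lemma~\ref{lem:V} and \eqref{eq:bracket}. For \eqref{eq:decay}, take $\al_1=(1-L)\min(\al/4,L/k_0)$, and note that $\nu^{L-1}\le\e^{\al_1}$ for $\tau\le\tau_1$.
\end{pf}

\subsection{The hole probability given the lowest coefficients}
From now on, $m$ is fixed and so large that Lemma~\ref{lem:cluster} applies, $\al_1m\ge3$, and $(m+1)(1-L)\ge2$. This defines $m_0$. We put $U=U_1+\dots+U_m$.

\begin{lemma}\label{lem:cond}
If $\|h-t\|_\infty\le\sigma\e^{\al/2}$, then
\[
\bP[h+Y_{\tau_1}+X\ne0\text{ on }r\bar\bD]=(1+O(\e))\,e^{U(\tau_1,h)} .
\]
If $|\sqrt x-t|\le\sigma\e^{\al/2}$, then for every $k$,
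\begin{equation}\label{eq:ident}
U_k(T,\sqrt x)=\frac{(-1)^k}{k!}\kappa_k(x)+O(\e^\infty).
\end{equation}
\end{lemma}

\begin{pf}{lem:cond}
By Lemma~\ref{lem:cluster}, up to factors $1+O(\e)$, the probability lies between
\[
\bE\bigl[e^{V(h+Y_{\tau_1})};\ h+Y_{\tau_1}\text{ is tame}\bigr]\qquad\text{and}\qquad\bE\,e^{V(h+Y_{\tau_1})}.
\]
Sum \eqref{eq:flow} over $k\le m$. The brackets $\{U_i,U_j\}$ with $i+j>m$ are $O(\e^2)$ by \eqref{eq:decay}, so
\[
\partial_\tau U=\Delta U+\{U,U\}+O(\e^2)\qquad\text{on }[0,\tau_1]\times\cP .
\]
Apply It\^o's formula to $U(\tau_1-\tau,\,h+Y_{\tau_1}-Y_{\tau_1-\tau})$, $0\le\tau\le\tau_1$. Its martingale part $S$ has quadratic variation $\langle S\rangle=2\int\{U,U\}\dd\tau$, which is bounded. We obtain
\[
V(h+Y_{\tau_1})=U(\tau_1,h)+S_{\tau_1}-\tfrac12\langle S\rangle_{\tau_1}+O(\e).
\]
The variable $\exp(S_{\tau_1}-\frac12\langle S\rangle_{\tau_1})$ is a probability density. By Girsanov's theorem, under the corresponding measure $Y_{\tau_1}$ is the sum of a polynomial with the original law of $Y_{\tau_1}$ and the drift $\int\cC\,DU\dd\tau$. By \eqref{eq:C} and the bound $U\prec\sigma^2$, the sup norm of the drift is $\lesssim\sigma n_1^{L-1}$. By \eqref{eq:Y}, under this measure $h+Y_{\tau_1}$ is tame with probability $1-O(\e^\infty)$. The first assertion follows.

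For \eqref{eq:ident}, by phase invariance we may take $H=\sqrt x+Y_T$. This polynomial is tame with probability $1-O(\e^\infty)$. When it is tame, Lemma~\ref{lem:cluster} shows that each coefficient of the formal series $\bE[(1-s)^N\mid H]$ equals that of $\exp\sum s^kV_k(H)$, up to $O(\e^\infty)$. All the moments involved are $O(\e^{-C})$. So the error is still $O(\e^\infty)$ after we take the expectation and the formal logarithm.
\end{pf}

\section{Completing the proofs}\label{sec:end}

\subsection{Estimating the cumulants}
The functions $U_k(\tau,\cdot)$ are invariant under rotations. Hence, at a constant $h=\sqrt x$ and for $n,n'\ge1$, the derivatives $\partial_nU_k$ and $\partial_n\partial_{n'}U_k$ vanish, and so does $\partial_n\bar\partial_{n'}U_k$ if $n\ne n'$. Put $\theta_{k,n}(\tau)=\partial_n\bar\partial_nU_k(\tau,\sqrt x)$. We evaluate \eqref{eq:flow} and its $\partial_n\bar\partial_n$-derivative at $h=\sqrt x$:
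\begin{align}
\partial_\tau U_k(\tau,\sqrt x)&=\sum_{n\in J}c_n^2\theta_{k,n},\label{eq:ode1}\\
\partial_\tau\theta_{k,n}&=\mathbf 1_{\{n\in J\}}\,c_n^2\sum_{i+j=k}\theta_{i,n}\theta_{j,n}+O(\e^{\al}).\label{eq:ode2}
\end{align}
For the error term we used $U_k\prec\sigma^2$, which gives $|\partial_n\bar\partial_n\Delta U_k|\lesssim\sigma^{-2}\sum_{n'\in J}c_{n'}^2\le C\ell^{-L}$.

Let $x=\sigma^2y$ with $|y-y_0|\le1$, and take $t=\sqrt x$. For $k\ge2$, Lemma~\ref{lem:U} gives $|\theta_{k,n}|\lesssim\e^{L-L^2}+\nu^{L-1}$. By \eqref{eq:ode1},
\[
|U_k(T,t)-V_k(t)|\lesssim\max_{1\le\nu\le d}\nu^L\bigl(\e^{L-L^2}+\nu^{L-1}\bigr)\lesssim\ell^{-L}\e^{-L^2}+1+\e^{1-2L}.
\]
Since $2L-1<L^2$, this is $O(\e^{c-L^2})$. By \eqref{eq:ident} and Lemma~\ref{lem:V}, $\kappa_2(x)$ is given by \eqref{eq:pairs}, and $\kappa_k(x)=O(\e^{c-L^2})$ for $k\ge3$. Together with \eqref{eq:k1}, this shows that, uniformly for $|y-y_0|\le1$,
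\begin{equation}\label{eq:Psi}
\Psi_m(\sigma^2y)=\sigma^2(y+e^{y_0-y})-(c_L+o(1))\,\e^{-L^2}\La^{-3/2}e^{(1+L)(y_0-y)} .
\end{equation}
Consequently, in this range,
\begin{equation}\label{eq:near}
\Psi_m(x)\le\Psi_m(x_*)+1\qquad\Longrightarrow\qquad|x-x_0|\le C\sigma^2\e^{L(1-L)/2},
\end{equation}
and
\begin{equation}\label{eq:min}
\Psi_m(x_*)=x_0+\sigma^2-(c_L+o(1))\,\e^{-L^2}\La^{-3/2}.
\end{equation}

\subsection{The lowest coefficients}
Now take $t=\sqrt{x_0}$, and let $x$ lie in the interval $I=\{|x-x_0|\le\sigma^2\e^\al\}$. For tame $h$, the number $-V_1(h)$ is the mean number of zeroes of $h+X$ in the annulus. Apply \eqref{eq:mean2} with $1\le n\le n_1$. The inner circle contributes $O(\e^\infty)$. On the outer circle, $x/s^2=y_0+O(\e^\al)$, and we recall that $Le^{-y_0}=\e\sigma^2$. So $|\theta_{1,n}(0)+b|\lesssim\e^\al$. For $k\ge2$, Lemma~\ref{lem:V} gives $|\theta_{k,n}(0)|\lesssim\e^\al$.

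Let $v_n(\tau)\le1$ be the variance of the $n$-th coefficient of $Y_\tau$. It equals $0$ at $\tau=\tau_1$ and $a_n^2$ at $\tau=T$. By \eqref{eq:ode2} and induction on $k$,
\begin{equation}\label{eq:theta}
\bigl|\theta_{k,n}(\tau)-(-b)^kv_n(\tau)^{k-1}\bigr|\lesssim\e^\al,\qquad1\le n\le n_1 .
\end{equation}
Integrating \eqref{eq:ode1} from $\tau_1$ to $T$ and using \eqref{eq:ident}, we get
\begin{equation}\label{eq:convert}
U_k(\tau_1,\sqrt x)=\frac{(-1)^k}{k!}\kappa_k(x)-\sum_{n=1}^{n_1}\frac{(-ba_n^2)^k}k+O(\e^c).
\end{equation}

Put $g=\sum_{n=1}^{n_1}\zeta_na_nz^n$, and suppose that $\|g\|_2\le\sigma\e^\al$. Since $\|g\|_\infty\le\sqrt{n_1}\|g\|_2$, Lemma~\ref{lem:cond} applies to $h=\sqrt x+g$. We expand $U(\tau_1,\sqrt x+g)$ in $g$. The linear term vanishes, and the quadratic term is given by \eqref{eq:theta}. The remainder is $\lesssim\sigma^{-1}\|g\|_1\|g\|_\infty^2\le n_1\e^\al\|g\|_2^2$. Hence
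\begin{equation}\label{eq:density}
\bP[\Hole(r)\mid\zeta_0,g]=(1+O(\e))\exp\Bigl(U(\tau_1,|\zeta_0|)-\bigl(b+O(n_1^{-2})\bigr)\|g\|_2^2\Bigr)
\end{equation}
on the event $\Omega'=\{|\zeta_0|^2\in I,\ \|g\|_2\le\sigma\e^\al\}$, which contains $\Omega$. The phase of $\zeta_0$ plays no role, since we may multiply $F$ by a unimodular constant.

Weighting the law of $g$ by $e^{-b'\|g\|_2^2}$, $b'>0$, gives total mass $\prod_{n=1}^{n_1}(1+b'a_n^2)^{-1}$. After normalization, the coefficients are independent Gaussians with variances $a_n^2/(1+b'a_n^2)$. Since $\sigma\e^\al\ge n_1$, the restriction $\|g\|_2\le\sigma\e^\al$ changes the mass by a factor $1+O(1/n_1)$. So does a change of $b'$ by $O(n_1^{-2})$. The factors of $D_m(b)$ with $n>n_1$ have product $1+O(\e^c)$. Thus \eqref{eq:convert} and \eqref{eq:density} give
\begin{equation}\label{eq:integral}
\bP[\Hole(r)\cap\Omega']=\frac{1+O(\e^c)}{D_m(b)}\int_Ie^{-\Psi_m(x)}\dd x .
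\end{equation}

\subsection{Putting the estimates together}
By \eqref{eq:convert}, on $I$ the function $\Psi_m$ differs from
\[
\widehat\Psi(x)=x+\kappa_1(x)-\sum_{k=2}^mU_k(\tau_1,\sqrt x)
\]
by a constant plus $O(\e^c)$. By \eqref{eq:k1} and \eqref{eq:decay}, $\widehat\Psi''=(1+O(\e^c))\sigma^{-2}$ on $I$. By \eqref{eq:near}, both $x_*$ and the point where $\widehat\Psi$ is minimal on $I$ lie in the middle half of $I$. It follows that these two points are at distance $O(\sigma\e^c)$, and that
\begin{equation}\label{eq:quad}
\Psi_m(x)=\Psi_m(x_*)+(1+O(\e^c))\frac{(x-x_*)^2}{2\sigma^2}+O(\e^c),\qquad x\in I .
\end{equation}
The length of $I$ exceeds $\sigma\e^{-c}$, so the integral in \eqref{eq:integral} equals $(1+O(\e^c))\sqrt{2\pi}\,\sigma e^{-\Psi_m(x_*)}$.

We have $|\log D_m(b)|\le Cb^{m+1}$. By \eqref{eq:min}, the probability \eqref{eq:integral} is therefore at least $\exp(-x_0-\sigma^2-C\e^{-L^2})$. Since $2\al<L-L^2$, Lemma~\ref{lem:loc} shows that $\bP[\Hole(r)\setminus\Omega']$ is smaller by a factor $O(\e^\infty)$. This proves Theorem~\ref{thm2}. Taking the logarithm and using \eqref{eq:min}, we get Theorem~\ref{thm1}.

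Finally, the estimate for $x_*$ in Theorem~\ref{thm3} is contained in \eqref{eq:near}. By \eqref{eq:convert}, \eqref{eq:density} and \eqref{eq:quad}, the law of $(|\zeta_0|^2,a_1\zeta_1,\dots,a_{n_1}\zeta_{n_1})$ given $\Hole(r)$ is within $o(1)$, in total variation, of the product measure
\[
\mathcal N_{\mathbb R}(x_*,\sigma^2)\otimes\bigotimes_{n=1}^{n_1}\mathcal N_{\mathbb C}\Bigl(0,\frac{a_n^2}{1+ba_n^2}\Bigr).
\]
Since $b\to\infty$, this proves Theorem~\ref{thm3}.\hfill$\Box$

\end{document}
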